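\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{Essential spheres of locally convex curves from one formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saldanha proved that the space of based closed curves of positive geodesic
curvature on $S^2$ has, in every even dimension, homotopy and cohomology
classes that do not come from the loop space $\Omega S^3$. We give a short,
self-contained proof. Two coordinates of our curves are given by one
trigonometric formula with a parameter $a\in\R^{2k+1}$, and a linear
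differential equation supplies the third. The curve closes up, with its
tangent direction, exactly when $|a|=1/3$. This round sphere is the
required class.
\end{abstract}

\section{Introduction}

Call a $C^2$ curve $c:[0,T]\to\R^3$ \emph{positive} if $\det(c,c',c'')>0$
everywhere. A positive curve on the unit sphere is called \emph{locally
convex}. Let $\cL$ be the space of locally convex curves
$\gamma:[0,1]\to S^2$ with
\[
\gamma(0)=\gamma(1)=e_1,\qquad \gamma'(0)=\gamma'(1)=e_2,
\]
in the $C^2$ topology. (Remark~\ref{rem:top} covers the Sobolev topology.)

The \emph{frame} $F_c(t)\in SO(3)$ is the matrix whose first two columns are
obtained from $c(t),c'(t)$ by Gram--Schmidt. Taking frames gives a map
\[
F:\cL\to\Omega SO(3)=\Omega_{+1}\sqcup\Omega_{-1},
\]
where $\Omega_{+1}$ consists of the contractible loops and $\Omega_{-1}$ of
the others. Each is homeomorphic to $\Omega S^3$. Put
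$\cL_{\pm1}=F^{-1}(\Omega_{\pm1})$. Throughout, $k\ge1$ and
$\eta=(-1)^{k+1}$. Homotopy groups are based at a non-simple curve.

\begin{theorem}[Saldanha {\cite[Theorem 2]{S09}}]\label{thm:main}
We have $\dim H^{2k}(\cL_\eta;\R)\ge2$, and $\pi_{2k}(\cL_\eta)$ contains a
copy of $\Z$.
\end{theorem}

\paragraph{Previous work.}
Little \cite{Little} showed that $\cL_{+1}$ is connected and that $\cL_{-1}$
has two components, the simple and the non-simple curves. The cohomology
bound and the case $k=1$ appear in \cite{S04}.

The proof in \cite{S09} starts from a $2$-sphere of curves, made of paths
from a doubly to a quadruply traversed circle. Projective transformations
squeeze this family into a short arc. A separate argument shows that a family
which is null-homotopic among immersions becomes null-homotopic in $\cL$
after a loop is added. These null-homotopies are used to assemble
$2k$-spheres by induction on $k$. The spheres are detected by intersection
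with a set of curves called flowers.

The strongest known result is Saldanha's later theorem \cite{S15} that
$\cL_{+1}$ and the non-simple component of $\cL_{-1}$ have the homotopy types
\[
\Omega S^3\vee S^2\vee S^6\vee\cdots\qquad\text{and}\qquad
\Omega S^3\vee S^4\vee S^8\vee\cdots .
\]
Its spheres again rely on the path from the double to the quadruple circle.
Another approach, which extends to higher dimensions, uses a stratification
defined by Bruhat cells and its dual CW complex \cite{GS,AGS}.

\paragraph{What is new.}
The contribution here is a simpler proof of Theorem~\ref{thm:main}; we do not
reprove the full homotopy type. The new ingredient is
formula~\eqref{eq:w}, which gives the spheres for all $k$ at once. It replaces
the two-dimensional family, the projective squeezing, the loop-adding
null-homotopies and the induction. Local convexity comes down to the
monotonicity of one rational function.

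Three ideas are borrowed, and each is proved below. Detection by flowers
comes from \cite{S09}, although we define flowers by a condition that is
visibly closed. Section~\ref{sec:wire} is the telephone-wire construction of
\cite{Little,S04,S09}. Lemma~\ref{lem:lift} is a classical fact about
Wronskians; see \cite{Krabill,Jarnik}. Apart from elementary analysis and
topology, the proof uses only the local degree formula
\cite[Proposition 2.30]{Hatcher} and $H_{2k}(\Omega S^3;\Z)\cong\Z$
\cite[\S17]{Milnor}.

We prove the following more precise statement.

\begin{theorem}\label{thm:maps}
There are continuous maps $g:S^{2k}\to\cL$ and $\Phi:\cL\to S^{2k}$ such that:
\begin{enumerate}
\item[(a)] $g$ takes values in $\cL_\eta$, and $F\circ g$ is null-homotopic;
\item[(b)] $\Phi\circ g$ has degree $1$;
\item[(c)] for every compact $K$ and every map $f:K\to\Omega_{\pm1}$ there is
a map $h:K\to\cL_{\pm1}$ such that $F\circ h\simeq f$ and $\Phi\circ h$ is
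null-homotopic.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:maps}]
By (b), the homomorphism $\Phi_*:\pi_{2k}(\cL_\eta)\to\Z$ sends $[g]$ to $1$,
so $[g]$ generates a direct summand $\Z$. A generator of
$H_{2k}(\Omega_\eta;\Z)$ is carried by a compact set, so (c) gives
$\xi\in H_{2k}(\cL_\eta;\Z)$ with $F_*\xi$ equal to this generator and
$\Phi_*\xi=0$. Thus
\[
(\Phi_*,F_*):H_{2k}(\cL_\eta;\Z)\to\Z\oplus\Z
\]
sends $g_*[S^{2k}]$ to $(1,0)$ and $\xi$ to $(0,1)$. Its two components are
therefore linearly independent in
$\operatorname{Hom}(H_{2k}(\cL_\eta;\Z),\R)=H^{2k}(\cL_\eta;\R)$.
\end{proof}

The companion results of \cite{S09} also follow. Part (c) gives
$\dim H^{2k}(\cL_{-\eta};\R)\ge1$. Applying (c) to a generator of
$\pi_2(\Omega S^3)\cong\Z$, and using the connectedness of $\cL_{+1}$, gives
$\Z^2\subset\pi_2(\cL_{+1})$. Finally, $F$ is a weak homotopy equivalence on
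the space of immersions with the same boundary conditions \cite{Smale}, so by
(a) the sphere $g$ is null-homotopic among immersions.

\paragraph{Normalization.}
Positivity and frames are preserved when a curve is multiplied by a positive
$C^2$ function or reparametrized with positive derivative. So a positive curve
$c:[0,T]\to\R^3$ with $F_c(0)=F_c(T)=I$ determines a curve
$\hat c=(c/|c|)\circ\sigma\in\cL$, where $\sigma:[0,1]\to[0,T]$ is chosen to
make both end speeds equal to $1$. To make $\hat c$ continuous in $c$, use the
standard rational interpolant
\[
\sigma(s)=T\,\frac{s^2+\lambda s(1-s)}{s^2+(\lambda+\mu)s(1-s)+(1-s)^2},
\qquad \lambda,\mu>0,
\]
for which $\sigma'>0$, $\sigma'(0)=T\lambda$ and $\sigma'(1)=T\mu$.

\section{The sphere}\label{sec:sphere}

Identify $\R^3$ with $\R\times\C$ and write curves as $(x,y,z)=(x,w)$, where
$w=y+iz$. Let $R(\theta)\in SO(3)$ be the rotation
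$(x,w)\mapsto(x,e^{i\theta}w)$. The first lemma shows that we only need to
construct $w$.

\begin{lemma}\label{lem:lift}
Let $w:[0,T]\to\C=\R^2$ be $C^2$ and piecewise smooth, with $w(0)=0$ and
$\det(w'(0),w''(0))>0$. Suppose that $w(t),w'(t),w''(t)$ span $\R^2$ for every
$t$. Then there is a function $x$ such that $c=(x,w)$ is positive.
\end{lemma}

\begin{proof}
The $2\times3$ matrix $M=(w\ w'\ w'')$ has rank $2$. Put
$(q_0,q_1,q_2)^{\top}=M^{\top}(MM^{\top})^{-1}w'''$. Then $y$ and $z$ solve the
linear equation
\[
v'''=q_0v+q_1v'+q_2v'',
\]
whose coefficients are piecewise continuous. Let $x$ be the $C^2$ solution
with $(x,x',x'')(0)=(1,0,0)$. The Wronskian $W=\det(c,c',c'')$ is continuous,
satisfies $W'=q_2W$ on each piece, and has $W(0)=\det(w'(0),w''(0))>0$. Hence
$W>0$.
\end{proof}

Set
\[
n=2k+1,\qquad T=(n+1)\pi,\qquad r=\tfrac13,\qquad \eps=\frac{r^2}{n+1}.
\]
Let $D=\{a=(a_1,\dots,a_n)\in\R^n:|a|\le r\}$, and identify $\partial D$ with
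$S^{2k}$. Given $a\in D$, put $a_0=a_{n+1}=0$ and let $b(t)$ be the step
function equal to $a_j$ on
\[
I_j=[\,j\pi-\tfrac\pi2,\ j\pi+\tfrac\pi2\,]\cap[0,T],\qquad 0\le j\le n+1 .
\]
For $t\in[0,T]$ define
\begin{equation}\label{eq:w}
\boxed{\;w_a(t)=\bigl(\sin t-i\,b(t)\cos^3t\bigr)\,e^{i\phi_a(t)},\qquad
\phi_a(t)=\int_0^t\bigl(\eps-2\,b(s)^2\cos^2s\bigr)\,ds.\;}
\end{equation}
Since $b$ jumps only at zeros of $\cos t$, the curve $w_a$ is well defined and
$C^2$. Moreover
\begin{equation}\label{eq:angle}
\phi_a(T)=\pi\,(r^2-|a|^2).
\end{equation}

Geometrically, $w_0=e^{i\eps t}\sin t$ is a rose. It passes through the origin
at $n$ interior times, and its final direction overshoots its initial one by
the angle $\pi r^2$. The parameter $a_j$ pushes the $j$th passage off the
origin and removes the angle $\pi a_j^2$.

\begin{lemma}\label{lem:w}
Let $a\in D$ and $w=w_a$. Where $w\ne0$, let $\theta$ be a local branch of
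$\arg w$.
\begin{enumerate}
\item[(i)] The zeros of $w$ are the points $j\pi$ with $a_j=0$. At such a
point $w'=(-1)^je^{i\phi_a}$ and $w''=2i\eps w'$.
\item[(ii)] If $a_j\ge0$, then $\theta'>0$ on $I_j$ wherever $w\neq0$. If
$a_j<0$, then $\theta'(j\pi)<0$.
\item[(iii)] The vectors $w,w',w''$ span $\R^2$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from \eqref{eq:w}, and it gives (iii) at the zeros of
$w$. Elsewhere
\[
\det(w,w')=|w|^2\theta',\qquad \det(w,w'')=(|w|^2\theta')',
\]
so for (iii) it suffices to show that $\theta'$ and $\theta''$ have no common
zero.

Work on $I_j$, where $b=a_j$. If $b=0$, then $\theta'=\eps$. Otherwise, with
$u=\cos^2t\in[0,1]$,
\[
\theta'=\eps+b\,u\,\bigl(G(u)-2b\bigr),\qquad
G(u)=\frac{3-2u}{1-u+b^2u^3}.
\]
Since $|b|\le\frac13$,
\[
G'(u)=\frac{1-9b^2u^2+4b^2u^3}{(1-u+b^2u^3)^2}\ge0 .
\]
Thus $G\ge G(0)=3$, and $u(G(u)-2b)$ is nonnegative with strictly positive
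$u$-derivative. If $b>0$, it follows that $\theta'\ge\eps$. If $b<0$, it
follows that $\theta''$ vanishes only where $du/dt=0$, that is, where $u=0$ or
$u=1$. The values of $\theta'$ there are $\eps>0$ and $\eps+1/b-2b^2<0$,
respectively.
\end{proof}

Lemma~\ref{lem:lift} now gives positive curves $c_a=(x_a,w_a)$. They depend
continuously on $a\in D$ in the $C^2$ topology, because $w_a(t)$ and the
coefficients $q_0,q_1,q_2$ are smooth on each $D\times I_j$. At a zero of
$w_a$ we have $0<\det(c_a,c_a',c_a'')=2\eps x_a$. In particular $x_a>0$ at both
ends. Since $n+1$ is even, Lemma~\ref{lem:w}(i) gives
\[
F_{c_a}(0)=I,\qquad F_{c_a}(T)=R(\phi_a(T)).
\]
By \eqref{eq:angle}, the final frame is $I$ when $|a|=r$. We define
\[
g:\partial D\to\cL,\qquad g(a)=\hat c_a .
\]

\begin{proof}[Proof of Theorem~\ref{thm:maps}(a)]
The based loops $\Lambda_a(t)=R(-t\phi_a(T)/T)\,F_{c_a}(t)$ are defined for all
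$a\in D$. For $a\in\partial D$ they equal $F_{g(a)}$ up to reparametrization.
So $F\circ g$ is homotopic to the constant map with value $\Lambda_0$, and it
remains to find the class of $\Lambda_0$ in $\pi_1(SO(3))$.

We have $w_0'=(\cos t+i\eps\sin t)\,e^{i\eps t}$. The argument of each factor
has positive derivative, so $\det(w_0',w_0'')>0$ and $(1,sw_0)$ is positive for
every $s>0$. Positivity is a linear inequality in the first coordinate. We may
therefore deform $(x_0,w_0)$ linearly to $(1,w_0)$ through positive curves, and
then let $s\to0$ in $(1,sw_0)$. The end frames stay fixed, and the frames
converge uniformly to $R(\arg w_0')$. Hence $\Lambda_0$ is homotopic to the
loop $R(\arg(\cos t+i\eps\sin t))$. This loop makes $T/2\pi=k+1$ full turns, so
it lies in $\Omega_\eta$.
\end{proof}

\section{The detecting map}\label{sec:flowers}

In this section we give $\cL$ the $C^1$ metric. The resulting map $\Phi$ is
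then also continuous in the $C^2$ topology.

We use local convexity only through the following fact. Given $\gamma_0\in\cL$
and $t_*\in[0,1]$, there is a relatively open interval $J\ni t_*$ such that
every $\gamma\in\cL$ near $\gamma_0$ satisfies
\begin{equation}\label{eq:convex}
\det\bigl(\gamma(s),\gamma(t),\gamma'(t)\bigr)>0
\qquad\text{for all } s\ne t \text{ in } J.
\end{equation}
To see this, rotate so that $F_{\gamma_0}(t_*)=I$ and project centrally to the
plane $x=1$. For $J$ short and $\gamma$ near $\gamma_0$, the arc $\gamma|_J$
becomes a graph $(1,Y,\zeta(Y))$ traversed with $Y$ increasing. Positivity says
that $\zeta''>0$, and \eqref{eq:convex} says that the graph lies strictly above
its tangent lines.

For $\gamma=(x,y,z)\in\cL$ put
\[
A=yz'-y'z=\det(e_1,\gamma,\gamma'),\qquad\text{so that}\qquad
(y/z)'=-A/z^2 .
\]
All zeros of $z$ are isolated: if $z(t)=z'(t)=0$, then the determinant in
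\eqref{eq:convex} is a constant multiple of $z(s)$. Taking $t=0$ and $t=1$
shows moreover that $z>0$ on $(0,\delta]\cup[1-\delta,1)$, with one $\delta>0$
for all $\gamma$ near a given curve. Consequently the set
\[
V_m=\{\gamma\in\cL:\ z\text{ has exactly $m$ zeros in $(0,1)$, all simple}\}
\]
is open, and these zeros $t_1<\dots<t_m$ are continuous functions on $V_m$.
Define
\[
\Psi:V_{2k}\to\R^{2k},\qquad
\Psi(\gamma)=\bigl(A(t_1),\dots,A(t_{2k})\bigr).
\]
Since $A(t_j)=y(t_j)z'(t_j)$, we have $\Psi(\gamma)=0$ exactly when
$y(t_j)=0$ for all $j$.

Call $\gamma\in\cL$ a \emph{flower} if $y/z$ is nonincreasing on the whole set
$\{t:z(t)\neq0\}$. Failure of monotonicity is an open condition, so the flowers
form a closed set. Every flower has $A\ge0$. Let $\cF$ be the set of flowers in
$V_{2k}$.

\begin{lemma}\label{lem:flower}
\begin{enumerate}
\item[(i)] For a flower, every zero of $z$ in $(0,1)$ is simple and is a zero
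of $y$.
\item[(ii)] The set $\cF$ is closed in $\cL$, and $\cF=U\cap\Psi^{-1}(0)$ for
some open set $U\subset V_{2k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Near an interior zero $t$ of $z$, monotonicity makes $y/z$ bounded, say
$|y|\le C|z|$. So $y(t)=0$, whence $\gamma(t)=\pm e_1$ and $x'(t)=0$. If
$z'(t)=0$, then also $y'(t)=0$, contradicting $\gamma'(t)\ne0$.

(ii) By (i), the closed set of flowers is covered by the disjoint open sets
$V_m$. So $\cF$ is closed. Also $\Psi=0$ on $\cF$. It remains to show that any
$\gamma\in\Psi^{-1}(0)$ close enough to a given $\gamma_0\in\cF$ is a flower.
For such a $\gamma$, the quotient $y/z$ extends continuously over
$t_1,\dots,t_{2k}$, so it suffices to prove $A\ge0$. Put $t_0=0$ and
$t_{2k+1}=1$, and let $J_j$ be the interval given by \eqref{eq:convex} at
$t_j(\gamma_0)$.

\emph{On $J_j$.} We have $\gamma(t_j)=\pm e_1$, so \eqref{eq:convex} with
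$s=t_j=t_j(\gamma)$ gives $\pm A>0$ on $J_j\setminus\{t_j\}$. For the flower
$\gamma_0$ the sign must be $+$. Hence $\gamma(t_j)=+e_1$ for nearby $\gamma$ as
well.

\emph{Outside $\bigcup J_j$.} By compactness, it suffices to show that
$\gamma_0$ has $A>0$ wherever $z\ne0$. Suppose that $\gamma_0$ has $A(t)=0$ and
$z(t)\ne0$. Then $\gamma_0(t)\times\gamma_0'(t)$ is a nonzero multiple of
$e_1\times\gamma_0(t)$. By \eqref{eq:convex}, the expression
$y(s)z(t)-z(s)y(t)$ has the same strict sign for $s$ on both sides of $t$. So
$y/z$ has a strict local extremum at $t$, contradicting monotonicity.
\end{proof}

Choose a continuous function $\rho:\cL\to[0,1]$ that equals $1$ near $\cF$ and
has support in $U$. Define
\[
\Phi:\cL\to S^{2k}=\R^{2k}\cup\{\infty\},\qquad
\Phi=\begin{cases}\Psi/\rho&\text{where }\rho>0,\\
\infty&\text{where }\rho=0.\end{cases}
\]
This map is continuous because $\Psi$ and $\rho$ have no common zero in $U$. We
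have $\Phi^{-1}(0)=\cF$, and $\Phi=\Psi$ near $\cF$.

\section{The degree}

\begin{proof}[Proof of Theorem~\ref{thm:maps}(b)]
Normalization only reparametrizes $y/z$ and multiplies $A$ by a positive
function, so we may compute with $w_a=y+iz$. For $1\le j\le n$, let
$p_j\in\partial D$ be the point with $a_j=r$ and all other coordinates zero.

\emph{The preimage of $0$ under $\Phi\circ g$ is $\{p_1,\dots,p_n\}$.}
If $g(a)\in\cF$, then $w_a$ has exactly $2k=n-1$ interior zeros by
Lemma~\ref{lem:flower}(i). By Lemma~\ref{lem:w}(i), exactly one $a_j$ is
nonzero. Since $A=|w_a|^2\theta'\ge0$, Lemma~\ref{lem:w}(ii) gives $a_j>0$.
So $a=p_j$.

Conversely, let $a=p_j$. The factor $\sin t-ib\cos^3t$ is real outside $I_j$
and makes half a positive turn on $I_j$, while $\phi_a(0)=\phi_a(T)=0$. So
$w_a$ is a real function times $e^{i\alpha}$, where $\alpha$ is continuous,
$\alpha(0)=0$ and $\alpha(T)=\pi$. By Lemma~\ref{lem:w}(ii), $\alpha$ is
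strictly increasing. Thus $y/z=\cot\alpha$ is decreasing, and the interior
zeros of $z$ are those of $w_a$. These are the $2k$ points $m\pi$ with
$1\le m\le n$ and $m\ne j$. Hence $g(p_j)\in\cF$.

\emph{The local degree at $p_j$ is $(-1)^{j-1}$.}
For $a\in\partial D$ near $p_j$ and $m\neq j$, let $\tau$ be the zero of $z$
near $m\pi$. Taking the imaginary part of $w_ae^{-i\phi_a}$ at $\tau$ gives
\[
y(\tau)\sin\phi_a(\tau)=a_m\cos^3\tau .
\]
At $a=p_j$ we have $\tau=m\pi$ and $z'(\tau)=\cos\tau\,\sin\phi_a(\tau)$, which
is nonzero because the zero is simple. Therefore, near $p_j$,
\[
A(\tau)=y(\tau)z'(\tau)
=a_m\cdot\frac{z'(\tau)\cos^3\tau}{\sin\phi_a(\tau)},
\]
and the fraction is continuous and equals $1$ at $p_j$. So near $p_j$,
\[
\Phi(g(a))=\bigl(\kappa_m(a)\,a_m\bigr)_{m\ne j}
\]
with continuous functions $\kappa_m>0$. Deforming each $\kappa_m$ to $1$ shows
that the local degree is that of the projection $a\mapsto(a_m)_{m\neq j}$. With
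the boundary orientation on $\partial D$, this is $(-1)^{j-1}$.

Adding the local degrees gives
$\deg(\Phi\circ g)=\sum_{j=1}^{2k+1}(-1)^{j-1}=1$.
\end{proof}

\section{The classes from the loop space}\label{sec:wire}

\begin{proof}[Proof of Theorem~\ref{thm:maps}(c)]
Sufficiently uniformly close families of based loops in $SO(3)$ are homotopic.
After reparametrizing, mollifying the matrix entries and applying
Gram--Schmidt, we may therefore assume that the loops $\Gamma=f(p)$ are smooth,
depend continuously on $p\in K$ in the $C^2$ topology, and equal $I$ on
$[0,\frac14]\cup[\frac34,1]$.

The circle $\nu(t)=(1,\ \sin2\pi t,\ 1-\cos2\pi t)$ is positive, and
$F_\nu(0)=I$. For an even integer $N>4$ put $c(t)=\Gamma(t)\nu(Nt)$. Then
$F_c(0)=F_c(1)=I$, and uniformly in $p$ and $t$,
\[
\bigl(c,\ c'/N,\ c''/N^2\bigr)(t)=\Gamma(t)\,(\nu,\nu',\nu'')(Nt)+O(1/N).
\]
So for large $N$ the curve $c$ is positive and $F_c(t)$ is uniformly close to
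$\Gamma(t)F_\nu(Nt)$. Set $h(p)=\hat c$. Since $N$ is even, the loop
$t\mapsto F_\nu(Nt)$ is contractible, and so $F\circ h\simeq f$. In particular
$h$ takes values in $\cL_{\pm1}$.

The third coordinate of $c$ has a double zero at $t=1/N$. By
Lemma~\ref{lem:flower}(i), $h(p)$ is never a flower. Thus $\Phi\circ h$ misses
the point $0\in S^{2k}$ and is null-homotopic.
\end{proof}

This completes the proofs of Theorems~\ref{thm:maps} and~\ref{thm:main}.

\begin{remark}\label{rem:top}
The paper \cite{S09} uses the Sobolev $H^2$ metric and allows jumps in
$\gamma''$. The proof applies to that space unchanged. The maps $g$ and $h$ are
continuous in $C^2$, and $F$ and $\Phi$ are continuous in $C^1$.
Section~\ref{sec:flowers} uses only \eqref{eq:convex}, which still holds when
$\zeta''>0$ almost everywhere. For the equivalence with smoother classes of
curves, see \cite[\S2]{S15}.
\end{remark}

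\end{document}
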